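\documentclass[letterpaper, 10pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Area}{\operatorname{Area}}
\renewcommand{\phi}{\varphi}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short count of elliptic curves of bounded Faltings height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Hortsch's asymptotic formula \cite{Hor} for the number of elliptic curves over $\Q$ of bounded Faltings height. We write the coefficients of a curve in terms of its height and two Eisenstein series, and then count along vertical lines using one-variable calculus. The same argument improves the error term from $O(X^{1/2}(\log X)^3)$ to $O(X^{1/2})$.
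\end{abstract}

\section{Introduction}

Averages over elliptic curves over $\Q$ are taken by ordering the curves by a height, and the first question about any height is how many curves lie below a given bound. Each isomorphism class has exactly one equation $y^2=x^3+Ax+B$ in which $(A,B)\in\Z^2$ is {\em weakly minimal}, meaning that no prime $p$ has both $p^4\mid A$ and $p^6\mid B$. For the naive height $\max(|A|^3,B^2)$ one counts such pairs in a rectangle, and finds $4\zeta(10)^{-1}X^{5/6}+O(X^{1/2})$ curves of height less than $X$ (see \cite{Bru}).

Other orderings lead to unbounded regions, with cusps running along the cubic $4A^3+27B^2=0$. For the minimal discriminant, an asymptotic formula was conjectured by Brumer and McGuinness \cite{BruMcG}. Watkins \cite{Wat} rederived the heuristic, and Chan and Koymans \cite{ChaKoy} have recently deduced the formula from the $abc$ conjecture. For the Faltings height $h_F$, Hortsch \cite{Hor} proved unconditionally that the number of curves with $e^{12h_F}<X$ is
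\[ 12\sigma\zeta(10)^{-1}X^{5/6}+O(X^{1/2}(\log X)^3), \]
with $\sigma$ the integral recalled in Section~\ref{faltht}. Her proof truncates a region with transcendental boundary and bounds the length of that boundary, using the rectifiability of real analytic sets and an asymptotic study of a gradient in the cusps. The factor $12$ comes from a tabulation of residue classes modulo $6^6$, made with Tate's algorithm and a computer.

In this paper we prove the formula, with error $O(X^{1/2})$, without any of these steps. In place of the length of the boundary, we only need to know that the region meets each horizontal or vertical line in boundedly many intervals, and this follows from Rolle's theorem. The cusps are handled by the decay of the two cusp forms $\Delta$ and $E_4^6\Delta$. Finally, we count long Weierstrass equations, so that the factor $12$ is simply the number of choices for $(a_1,a_2,a_3)$ and the sieve treats all primes alike.

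Several ingredients are borrowed. The region, the calculation of its area, and the idea of cutting off the cusps by the integrality of the discriminant are from \cite{Hor}. Counting by slices goes back to Davenport \cite{Dav}, and the scheme of vertical slices followed by M\"obius inversion is applied to the discriminant in \cite[\S4]{ChaKoy}. The twelve families of equations appear in Watkins's heuristic \cite[\S2]{Wat}. What we add is the treatment of the region in Section~\ref{shape}. We assume only textbook facts about Weierstrass equations and modular forms of level one, which are stated where they are needed.

\section{Faltings height}\label{faltht}

For $\tau$ in the upper half plane $\HH$, write $q=e^{2\pi i\tau}$ and
\[ \Delta(\tau)=(2\pi)^{12}q\prod_{n=1}^\infty(1-q^n)^{24}. \]
Let $E_4=1+240q+\cdots$ and $E_6=1-504q-\cdots$ be the Eisenstein series of weights $4$ and $6$; they are power series in $q$ with real coefficients, convergent for $|q|<1$. The modular invariant $j=q^{-1}+744+\cdots$ induces a homeomorphism $\SL_2(\Z)\backslash\HH\to\C$, and it satisfies $j(i)=1728$ and
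\begin{equation}\label{jmod}
j=\frac{(2\pi)^{12}E_4^3}{\Delta},\qquad j-1728=\frac{(2\pi)^{12}E_6^2}{\Delta}.
\end{equation}
The function $|\Delta(\tau)|\Im(\tau)^6$ is $\SL_2(\Z)$-invariant, so it is a positive continuous function of $j(\tau)$. For all of this, see \cite[Ch.~VII]{Ser}.

Let $E$ be an elliptic curve over $\Q$ with minimal discriminant $\Delta_E^{min}$, and choose $\tau$ with $j(\tau)=j(E)$. As in \cite{Hor}, and with the same normalization, we take Silverman's formula \cite{Sil} as the definition of $H_F=e^{12h_F}$:
\[ H_F(E)=\frac{|\Delta_E^{min}|}{|\Delta(\tau)|\Im(\tau)^6}. \]
Let $S_X$ be the set of $\Q$-isomorphism classes of elliptic curves with $H_F(E)<X$, or equivalently the set of weakly minimal pairs representing them.

\begin{theorem}\label{maintheorem}
For real $t\ne-27/4$, choose $\tau_t\in\HH$ with $j(\tau_t)=6912t/(4t+27)$, and put
\[ \sigma=\frac25\int_{-\infty}^{\infty}|t|^{-2/3}\left|\frac{\Delta(\tau_t)\Im(\tau_t)^6}{16(4t+27)}\right|^{5/6}dt. \]
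Then $\sigma$ is finite, and for all $X>0$,
\[ \#S_X=12\sigma\zeta(10)^{-1}X^{5/6}+O(X^{1/2}). \]
\end{theorem}

Each factor of the main term has its own source. The quantity $\sigma X^{5/6}$ is the area of a plane region, the integral equations give $12$ translates of lattices of covolume $1$ in that plane, and $\zeta(10)^{-1}$ is the proportion of those equations that are minimal. All implied constants in this paper are absolute.

\section{The region $R_X$ and its area}\label{region}

Let $(A,B)\in\R^2$ be such that $\Delta_{A,B}=-16(4A^3+27B^2)$ is nonzero. The $j$-invariant of $y^2=x^3+Ax+B$ satisfies
\begin{equation}\label{jAB}
j_{A,B}=\frac{(-48A)^3}{\Delta_{A,B}},\qquad j_{A,B}-1728=\frac{(864B)^2}{\Delta_{A,B}}.
\end{equation}
Taking any $\tau$ with $j(\tau)=j_{A,B}$, define
\[ H(A,B)=\frac{|\Delta_{A,B}|}{|\Delta(\tau)|\Im(\tau)^6},\qquad
R_X=\{(A,B)\in\R^2\mid \Delta_{A,B}\ne0,\ H(A,B)<X\}. \]
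The function $H$ is positive and continuous where $\Delta_{A,B}\neq0$, and
\begin{equation}\label{homog}
H(u^2A,u^3B)=u^6H(A,B)\qquad(u>0).
\end{equation}
Thus $R_X$ is open, and it is the image of $R_1$ under $(A,B)\mapsto(X^{1/3}A,X^{1/2}B)$.

To find the area, use the coordinates $t=A^3/B^2$ and $B$ away from the line $B=0$. Then $j_{A,B}=6912t/(4t+27)$, and $H(A,B)=B^2/f(t)^2$ where
\[ f(t)=\left|\frac{\Delta(\tau_t)\Im(\tau_t)^6}{16(4t+27)}\right|^{1/2}. \]
Therefore
\[ \Area(R_1)=\int_{-\infty}^\infty\int_{-f(t)}^{f(t)}\frac13|t|^{-2/3}|B|^{2/3}\,dB\,dt
=\frac25\int_{-\infty}^\infty|t|^{-2/3}f(t)^{5/3}\,dt=\sigma. \]
Write $\ell_X(A)$ for the measure of the vertical slice $\{B\mid (A,B)\in R_X\}$. We have shown that
\begin{equation}\label{area}
\ell_X(A)=X^{1/2}\ell_1(X^{-1/3}A),\qquad \int_{-\infty}^\infty\ell_X(A)\,dA=\sigma X^{5/6}.
\end{equation}

\section{The shape of $R_X$}\label{shape}

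We first express $A$ and $B$ through $H$ and $\tau$. Write $v=\Im(\tau)$, and let $\Gamma$ be the union of the two rays
\[ \{\xi+iv\mid v\ge\tfrac12\},\qquad \xi=0,\ \tfrac12. \]
On these rays $q=\pm e^{-2\pi v}$, so $E_4$, $E_6$ and $j$ are real. As $v\to\infty$, we have $j\to+\infty$ on the first ray and $j\to-\infty$ on the second. Each ray contains a point where $j=1728$, namely $i$ and the equivalent point $(1+i)/2=-1/(i-1)$. So $j$ takes every real value on $\Gamma$.

Given $(A,B)$ with $\Delta_{A,B}\ne0$, we may therefore choose $\tau\in\Gamma$ with $j(\tau)=j_{A,B}$. Put $H=H(A,B)$. The definition of $H$, and a comparison of \eqref{jmod} with \eqref{jAB}, give
\begin{equation}\label{key}
|\Delta_{A,B}|=Hv^6|\Delta(\tau)|,\qquad
|A|=\frac{\pi^4}{3}H^{1/3}v^2|E_4(\tau)|,\qquad
|B|=\frac{2\pi^6}{27}H^{1/2}v^3|E_6(\tau)|.
\end{equation}
These identities control both the cusps and the slices of $R_X$.

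\begin{lemma}\label{cusp}
There is a constant $C\ge1$ such that, for all $X>0$ and $(A,B)\in R_X$,
\[ |\Delta_{A,B}|\le CX\qquad\text{and}\qquad A^6|\Delta_{A,B}|\le CX^3. \]
Consequently $\ell_X(A)\ll\min(X^{1/2},X^{3/2}|A|^{-3})$, and $\sigma$ is finite.
\end{lemma}

\begin{proof}
By \eqref{key}, the ratios $|\Delta_{A,B}|/H$ and $A^6|\Delta_{A,B}|/H^3$ are constant multiples of $v^6|\Delta(\tau)|$ and $v^{18}|E_4(\tau)^6\Delta(\tau)|$. Both are bounded on $\Gamma$, where $E_4(\tau)\ll1$ and $\Delta(\tau)\ll e^{-2\pi v}$. This proves the two inequalities.

For fixed $A$, a condition $|\Delta_{A,B}|\le Z$ confines $B^2$ to an interval of length at most $Z$, and hence $|B|$ to an interval of length at most $Z^{1/2}$. This gives the bound on $\ell_X$, which shows that the integral in \eqref{area} converges.
\end{proof}

\begin{lemma}\label{lines}
There is a constant $K$ such that, for all $X>0$, every horizontal or vertical line meets $R_X$ in a disjoint union of at most $K$ intervals.
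\end{lemma}

\begin{proof}
For $k\in\{2,3\}$ and $\xi\in\{0,\frac12\}$, the function $v\mapsto v^kE_{2k}(\xi+iv)$ is real valued and analytic on $(0,\infty)$. Its derivative is $kv^{k-1}+O(v^ke^{-2\pi v})$ for $v\ge\frac12$. This derivative is analytic and is positive for large $v$, so it has finitely many zeros in $[\frac12,\infty)$. By Rolle's theorem, there is a constant $m$ such that each of $v^2|E_4(\tau)|$ and $v^3|E_6(\tau)|$ takes any given value at most $m$ times on $\Gamma$.

By scaling we may assume that $X=1$. Consider the points of the line at which $H=1$. One of the coordinates $A,B$ is fixed, so \eqref{key} leaves at most $m$ choices for $\tau$, and each of these determines the other coordinate up to sign. Thus there are at most $2m$ such points. The line also has at most two points with $\Delta_{A,B}=0$. Removing all these points leaves at most $2m+3$ open intervals. On each of them $H-1$ is continuous and nonzero, so each is either contained in $R_1$ or disjoint from it.
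\end{proof}

The next lemma will let us replace a sum of slice lengths by an integral.

\begin{lemma}\label{variation}
The total variation of $\ell_X$ on $\R$ is $O(X^{1/2})$.
\end{lemma}

\begin{proof}
By \eqref{area}, it is enough to show that $\ell_1$ has finite variation. We use the fact, immediate from the triangle inequality, that the variation of an integral of functions is at most the integral of their variations.

If $|A|\le1$ and $(A,B)\in R_1$, then Lemma~\ref{cusp} gives $432B^2\le C+64$, so $|B|\le C$. Hence on $[-1,1]$ we have
\[ \ell_1(A)=\int_{-C}^C\mathbf 1_{R_1}(A,B)\,dB. \]
For each $B$ the integrand has variation at most $2K$ in $A$, by Lemma~\ref{lines}. So $\ell_1$ has variation at most $4KC$ on $[-1,1]$.

For the two remaining half-lines, fix a sign and put $\phi(s)=H(\pm1,s)^{-1/3}$, which is defined for all but at most two real $s$. For $a>0$, the substitution $B=a^{3/2}s$ and \eqref{homog} give
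\[ \ell_1(\pm a)=\int_{-\infty}^\infty a^{3/2}\,\mathbf 1_{a<\phi(s)}\,ds. \]
Integrating over $a>0$ shows that $\frac25\int\phi(s)^{5/2}\,ds\le\sigma$. Now view $a^{3/2}\mathbf 1_{a<\phi(s)}$ as a function of $a\ge1$. It vanishes if $\phi(s)\le1$. Otherwise it increases towards $\phi(s)^{3/2}$ and then drops to $0$, so its variation is at most $2\phi(s)^{3/2}\le2\phi(s)^{5/2}$. Therefore $\ell_1(\pm a)$ has variation at most $5\sigma$ on $a\ge1$.
\end{proof}

\section{Reduced equations and minimality}\label{reduced}

Consider a nonsingular Weierstrass equation
\[ y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6, \]
with its usual invariants
\begin{gather*}
b_2=a_1^2+4a_2,\qquad b_4=a_1a_3+2a_4,\qquad b_6=a_3^2+4a_6,\\
c_4=b_2^2-24b_4,\qquad c_6=-b_2^3+36b_2b_4-216b_6.
\end{gather*}
We recall three facts from \cite[\S III.1 and Cor.~VIII.8.3]{AEC}. First, completing the square and the cube gives $y^2=x^3+Ax+B$ with
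\[ (A,B)=(-c_4/48,\,-c_6/864), \]
and the discriminant of the original equation is $\Delta_{A,B}$; it is an integer when the $a_i$ are integers. Second, for two equations of the same curve over $\Q$, the invariants $c_4$, $c_6$ and the discriminants differ by factors $u^4$, $u^6$ and $u^{12}$, for some $u\in\Q^\times$. Third, every $E$ over $\Q$ has an integral equation of discriminant $\Delta_E^{min}$, and this number divides the discriminant of every integral equation for $E$.

Call an equation {\em reduced} if it is integral and nonsingular, with $a_1,a_3\in\{0,1\}$ and $a_2\in\{-1,0,1\}$. We do not require it to be minimal. The following lemma is classical (compare \cite[\S\S3.1--3.2]{Cre}).

\begin{lemma}\label{models}
Every reduced equation for $E$ has discriminant $d^{12}\Delta_E^{min}$ for a positive integer $d$, and each $d$ occurs for exactly one reduced equation.
\end{lemma}

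\begin{proof}
The discriminant is $u^{12}\Delta_E^{min}$ with $u\in\Q^\times$ and $u^{12}\in\Z$, so $d=|u|$ is an integer.

Given $d$, start from a minimal equation and replace each $a_i$ by $d^ia_i$, which multiplies the discriminant by $d^{12}$. The substitution $(x,y)\mapsto(x+r,y+sx+t)$ preserves the discriminant and changes $(a_1,a_2,a_3)$ to
\[ (a_1+2s,\ \ a_2-sa_1-s^2+3r,\ \ a_3+ra_1+2t). \]
Choosing the integers $s$, $r$, $t$ in that order makes the equation reduced.

Two equations for $E$ with the same discriminant have $u=\pm1$, so they have the same $c_4$ and $c_6$. These determine a reduced equation. Indeed, the six choices of $(a_1,a_2)$ give $b_2=-4,-3,0,1,4,5$. These values are distinct modulo $12$ and satisfy $b_2\equiv b_2^3\equiv-c_6\pmod{12}$, so $c_6$ determines $a_1$ and $a_2$. Then $c_4$ and $c_6$ determine $b_4$ and $b_6$, the parity of $b_6$ gives $a_3$, and $a_4$ and $a_6$ follow.
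\end{proof}

Let $N(X)$ be the number of reduced equations whose point $(A,B)$ lies in $R_X$. The equation attached to $E$ and $d$ has $H(A,B)=d^{12}H_F(E)$, so
\begin{equation}\label{sumoverd}
N(X)=\sum_{d=1}^\infty\#S_{X/d^{12}}.
\end{equation}

\section{Counting reduced equations}

\begin{prop}\label{count}
For all $X>0$, we have $N(X)=12\sigma X^{5/6}+O(X^{1/2})$. Moreover, $N(X)=0$ for $X<1/C$.
\end{prop}

\begin{proof}
A reduced equation has $|\Delta_{A,B}|\ge1$, so the second claim follows from Lemma~\ref{cusp}. It also settles the first claim for $X<1/C$, since then $X^{5/6}\le X^{1/2}$. For $1/C\le X\le1$ we have $N(X)\le N(1)$, so it is enough to treat $X\ge1$.

Fix one of the $12$ choices of $(a_1,a_2,a_3)$. The formulas for $c_4$ and $c_6$ show that
\[ A=a_4+\alpha,\qquad B=a_6+\beta(a_4), \]
where $\alpha$ is a constant and $\beta(a_4)$ does not depend on $a_6$. So $A$ runs over $\alpha+\Z$, and for each $A$ the coordinate $B$ runs over a translate of $\Z$. Let $n(A)$ be the number of these $B$ with $(A,B)\in R_X$, and put $T=C^{1/6}X^{1/2}$.

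The number of points of a translate of $\Z$ in a bounded interval differs from its length by at most $1$, so Lemma~\ref{lines} gives $|n(A)-\ell_X(A)|\le K$. If $|A|>T$, then Lemma~\ref{cusp} gives $|\Delta_{A,B}|<1$ on the whole slice, so $n(A)=0$. With all sums taken over $A\in\alpha+\Z$, the bound on $\ell_X$ in Lemma~\ref{cusp} now yields
\[ \sum_A|n(A)-\ell_X(A)|\ll\sum_{|A|\le T}1+\sum_{|A|>T}\frac{X^{3/2}}{|A|^3}\ll T+\frac{X^{3/2}}{T^2}\ll X^{1/2}. \]
Next, $\ell_X(A)$ differs from $\int_A^{A+1}\ell_X$ by at most the variation of $\ell_X$ on $[A,A+1]$. Summing over $A$ and applying Lemma~\ref{variation} and \eqref{area}, we get
\[ \sum_A\ell_X(A)=\sigma X^{5/6}+O(X^{1/2}). \]
Thus each of the $12$ choices contributes $\sum_An(A)=\sigma X^{5/6}+O(X^{1/2})$ equations.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{maintheorem}}

Lemma~\ref{cusp} shows that $\sigma$ is finite. Since $\#S_X\le N(X)$ and $N(X)$ vanishes for $X<1/C$, the sum in \eqref{sumoverd} has only finitely many nonzero terms, and we may apply M\"obius inversion. Proposition~\ref{count} holds for every positive value of its argument, so
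\begin{align*}
\#S_X&=\sum_{d=1}^\infty\mu(d)N(X/d^{12})\\
&=12\sigma X^{5/6}\sum_{d=1}^\infty\frac{\mu(d)}{d^{10}}+O\bigg(X^{1/2}\sum_{d=1}^\infty\frac1{d^6}\bigg)\\
&=12\sigma\zeta(10)^{-1}X^{5/6}+O(X^{1/2}).
\end{align*}
This proves the theorem. \qed

\end{document}
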